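\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lms}{\lambda_{\mathrm{ms}}}
\newcommand{\lsym}{\lambda_N^{\mathrm{sym}}}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
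\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Entropy decay without Gibbs structure]{Sharp entropy decay for mean-field dynamics on discrete spaces without Gibbs structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-linear Markov chains on a finite set, assuming neither detailed balance nor the existence of a potential. For Gibbs rates with positive entropic curvature, Erbar, Fathi and Schlichting proved a modified logarithmic Sobolev inequality, exponential decay of the free energy and a transport inequality. We show that these hold for general rates, with the quasi-potential as free energy, exactly when there is a globally exponentially stable equilibrium. The optimal constant is the limit of the modified logarithmic Sobolev constants of the $N$-particle system for exchangeable laws. We also identify the limit for arbitrary laws. The results apply to attractive misanthrope processes on any connected graph and at any interaction strength.
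\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the speed at which mean-field systems on a finite set relax to equilibrium. Such a system can be described at two levels: as a Markov chain of $N$ particles whose jump rates depend on their empirical measure, and as a non-linear equation obtained when $N\to\infty$. At both levels one would like an entropy that decays at an exponential rate.

In \cite{EFS}, Erbar, Fathi and Schlichting treated the non-linear equation for \emph{Gibbs} rates. These satisfy detailed balance with respect to $\pi_x(\mu)\propto\exp(-\partial_{\mu_x}U(\mu))$ for some potential $U$, and the equation is then a gradient flow of $\sum_x\mu_x\log\mu_x+U(\mu)$. Their main theorem \cite[Thm.~1.2]{EFS} assumes that this functional is geodesically $\lambda$-convex, written $\Ric\geq\lambda$, with $\lambda>0$. It gives a unique equilibrium, a modified logarithmic Sobolev inequality (MLSI), exponential decay of the free energy and an entropy-transport inequality.

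\subsection{Setup and main results}
We improve this theorem in two ways. We replace both the Gibbs hypothesis and the curvature hypothesis by a condition that is necessary and sufficient. We also show that the MLSI already holds for finitely many particles, and determine the exact limit of its constant.

Let $\cP$ be the set of probability measures on a finite set $\cX$, and $\cP_*$ the strictly positive ones. We take $C^2$ rates $Q_e(\mu)>0$ on the edges $e=(x,y)$ of a strongly connected directed graph, see Assumption~\ref{ass}. The mean-field equation is
\begin{equation}\label{e:master}
\dot\mu_t=\mu_tQ(\mu_t)=v(\mu_t),\qquad v=\sum_ec_e\xi_e,\quad c_e(\mu)=\mu_xQ_e(\mu),\quad \xi_e=\delta_y-\delta_x .
\end{equation}
We set $\cS(\mu)=\sum_x\mu_x\log\mu_x$ and $H(\mu,p)=\sum_ec_e(\mu)(e^{p\cdot\xi_e}-1)$.

\begin{definition}[Stability and free energy]
The dynamics is \emph{stable} if there are $\pi^*\in\cP$ and $c,C>0$ such that $|\mu_t-\pi^*|\leq Ce^{-ct}|\mu_0-\pi^*|$ for every solution of \eqref{e:master}. A \emph{free energy} is a function $\cF:\cP\to\R$ such that $\cF-\cS$ is Lipschitz, $\min\cF=0$, and $H(\mu,D\cF)=0$ in $\cP_*$ in the viscosity sense.
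\end{definition}

The last condition means that $H\leq0$ on the superdifferential $D^+\cF$ and $H\geq0$ on the subdifferential $D^-\cF$. Free energies always exist: they arise as rate functions of the stationary particle system (Proposition~\ref{p:free}). In general they are neither explicit nor differentiable. We therefore define the Fisher information on $\cP_*$ by
\[
\cI(\mu)=\liminf_{\tilde\mu\to\mu}\bigl(-v(\tilde\mu)\cdot D\cF(\tilde\mu)\bigr),
\]
where $\tilde\mu$ runs over the points of differentiability, $\tilde\mu=\mu$ allowed. With $\vartheta(s)=(e^s-1-s)/s^2$ we further set
\[
\cA(\mu,p;\psi)=\sum_ec_e(\mu)\vartheta(p\cdot\xi_e)(\psi\cdot\xi_e)^2,\qquad
\cW(\mu_0,\mu_1)=\sup_\varphi\{\varphi(\mu_0)-\varphi(\mu_1)\}.
\]
The supremum is over $\varphi\in C^1(\cP)$ with $\cA(\mu,p;D\varphi(\mu))\leq1$ for all $\mu\in\cP_*$ and $p\in D^-\cF(\mu)$. For Gibbs rates these definitions give back the normalized free energy, the Fisher information and the transport distance of \cite{EFS}, see Remark~\ref{r:gibbs}.

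\begin{theorem}\label{t:nonlinear}
Assume that the dynamics is stable. Then the following hold:
\begin{itemize}
\item[(i)] there is a unique free energy $\cF$, and $c|\mu-\pi^*|^2\leq\cF(\mu)\leq C|\mu-\pi^*|^2$;
\item[(ii)] the largest constant $\lambda_*$ such that $2\lambda_*\cF\leq\cI$ on $\cP_*$ is strictly positive;
\item[(iii)] every solution satisfies $\cF(\mu_t)\leq e^{-2\lambda_*t}\cF(\mu_0)$, and $\lambda_*$ is optimal here;
\item[(iv)] $\cW(\mu,\pi^*)\leq\sqrt{2\cF(\mu)/\lambda_*}$ for all $\mu\in\cP$.
\end{itemize}
Conversely, if some free energy has a single zero and satisfies $2\lambda\cF\leq\cI$ with $\lambda>0$, then the dynamics is stable.
\end{theorem}

Curvature remains a way to estimate the constant. Proposition~\ref{p:bochner} gives $\lambda_*\geq\lambda$ under a Bochner inequality which makes sense for all rates, and which for Gibbs rates follows from $\Ric\geq\lambda$.

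We turn to the particle system on $\cX^N$, with invariant law $\bP$. Write $\cH$ for relative entropy. Its MLSI constant $\lambda_N$ is the largest number such that
\[
\cH(P_t|\bP)\leq e^{-2\lambda_Nt}\,\cH(P_0|\bP)\qquad(t\geq0)
\]
for every initial law $P_0$, where $P_t$ is the law at time $t$. Let $\lsym\geq\lambda_N$ be the same constant for exchangeable $P_0$. To describe the limit of $\lambda_N$, set
\[
\phi(a,b)=a\log\frac ab-a+b,\qquad
\cJ(\nu|\mu)=\sum_{e=(x,y)}c_e(\mu)\,\phi\Bigl(\frac{\nu_x}{\mu_x},\frac{\nu_y}{\mu_y}\Bigr),
\]
and define the multi-species constant
\begin{equation}\label{e:ms}
\lms=\inf\frac{\cI(\mu)+\sum_k\theta_k\cJ(\nu^k|\mu)}{2\bigl(\cF(\mu)+\sum_k\theta_k\cH(\nu^k|\mu)\bigr)} .
\end{equation}
The infimum runs over all \emph{mixtures}, that is, finite convex combinations $\mu=\sum_k\theta_k\nu^k$ with $\nu^k\in\cP_*$, for which the denominator is positive. Our main result is the following.

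\begin{theorem}\label{t:particles}
If the dynamics is stable, then
\[
\lim_{N\to\infty}\lsym=\lambda_*\qquad\text{and}\qquad\lim_{N\to\infty}\lambda_N=\lms>0 .
\]
If it is not stable, both sequences tend to $0$.
\end{theorem}

In particular, for Gibbs rates the hypothesis $\Ric\geq\lambda>0$ of \cite{EFS} implies $\lsym\geq\lambda-o(1)$, and an MLSI for arbitrary laws that is uniform in $N$. We do not obtain a rate of convergence in Theorem~\ref{t:particles}. Note also that we ask for $C^2$ rates on a fixed graph, while the standing assumption of \cite{EFS} asks for Lipschitz rates.

\subsection{Examples}
For misanthrope processes, \cite{EFS} requires the complete graph, separable rates and a small interaction. We show that both theorems apply to all attractive misanthrope processes, without these restrictions. For resampling dynamics without a potential we obtain an explicit constant that does not depend on $|\cX|$. The antiferromagnetic Curie--Weiss model shows that $\lms<\lambda_*$ can occur.

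\subsection{Connection to the literature}
Large deviations of $\bP$ were studied by Borkar and Sundaresan \cite{BS}. Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR} used the equation $H(\mu,D\cF)=0$ to construct Lyapunov functions for \eqref{e:master}. Kraaij \cite{Kr} gave sufficient conditions on $H$ for exponential decay of the rate function, and Proposition~\ref{p:bochner} is a criterion of that kind. Under stability assumptions, uniform in time propagation of chaos and cutoff are proved in \cite{CH} and \cite{BBL} respectively.

For reversible mean-field diffusions, Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} conjectured that the logarithmic Sobolev constant converges to its non-linear counterpart. After the related results \cite{ChS,BBD,Mo}, this was settled on the torus by Delgadino, Gvalani and Rosenzweig \cite{DGR}. Theirs is the closest work to Theorem~\ref{t:particles}. The distinction between the two limits and the diffusive version of \eqref{e:ms} are due to them. They also proceed through a sharp defective inequality, obtained by conditioning on random sets of particles, and remove the defect at the Gaussian scale.

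All these results on diffusions start from an explicit Gibbs measure. For non-equilibrium diffusions, sufficient conditions for logarithmic Sobolev inequalities are given in \cite{MW,HKMR}, but we know of no earlier identification of the limiting constant. The two main difficulties here are that $\bP$ is unknown and that jumps obey no chain rule.

\subsection*{Organization}
Section~\ref{s:setup} fixes the framework and constructs the free energy. Section~\ref{s:nonlinear} proves Theorem~\ref{t:nonlinear}. Section~\ref{s:stationary} contains two pointwise estimates on the invariant law, which are used in Section~\ref{s:particles} to prove Theorem~\ref{t:particles}. Section~\ref{s:examples} treats the examples.

\section{Setup}\label{s:setup}

\subsection{The particle system}
\begin{assumption}\label{ass}
The set $\cX$ has $d\geq2$ elements and $E$ is a strongly connected directed graph on $\cX$ without loops. For $e\in E$, the function $Q_e\in C^2(\cP)$ is strictly positive, and $\|Q^N_e-Q_e\|_{C^1(\cP)}\leq C/N$. There are no jumps outside $E$.
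\end{assumption}

A configuration $\sigma\in\cX^N$ has occupation numbers $\eta=\sum_i\delta_{\sigma_i}$. Each particle at $x$ jumps to $y$ at rate $Q^N_{xy}(\eta/N)$. One may take $Q^N=Q$; the correction allows for reversible systems such as those of \cite{EFLS}.

The occupation numbers form a Markov chain with generator $L$, which jumps by $\xi_e$ at rate $q_e(\eta)=\eta_xQ^N_e(\eta/N)$. Its invariant law $\Pi$ satisfies
\begin{equation}\label{e:stat}
\sum_eq_e(\eta-\xi_e)\Pi(\eta-\xi_e)=\Pi(\eta)\sum_eq_e(\eta).
\end{equation}
The time-reversed chain, with generator $L^*$, jumps by $-\xi_e$ at rate
$q_e^*(\eta)=q_e(\eta-\xi_e)\Pi(\eta-\xi_e)/\Pi(\eta)$, which is zero if $\eta_y=0$. We set
\[
V(\eta)=\log\frac{\max\Pi}{\Pi(\eta)} .
\]
By symmetry, $\bP$ is uniform on each \emph{slice}, the set of configurations with given $\eta$.

\subsection{Notation}
We always write $e=(x,y)$ and $z=\mu-\pi^*$, and put $\mu=\eta/N$ unless stated otherwise. Gradients are elements of $\mathsf T=\{w\in\R^\cX:\sum_xw_x=0\}$, which has dimension $n=d-1$. The flow of \eqref{e:master} is $\Phi_t$. The number $N$ is large. Constants $c,C>0$ may depend on the rates and on parameters already fixed, but not on $N$, and $a\asymp b$ means $cb\leq a\leq Cb$.

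At every boundary point of $\cP$, some edge leads from the support to its complement. By compactness,
\begin{equation}\label{e:boundary}
\sum_ec_e(\mu)\log\frac1{\mu_y+\alpha}\to\infty\qquad\text{as }\alpha+\min_x\mu_x\to0,\quad\alpha\geq0 .
\end{equation}

\subsection{The free energy}
\begin{lemma}\label{l:harnack}
If $\sigma,\sigma'$ differ in one coordinate, then $\bP(\sigma')\leq C\bP(\sigma)$. In particular $q^*_e(\eta)\asymp\eta_y$.
\end{lemma}

\begin{proof}
Let $A>1$, $w(0)=1$ and $w(j)=A^{d+1-j}w(j-1)$ for $1\leq j\leq d$. With $\dist$ the directed graph distance, maximize
\[
\frac{\bP(b,\tau)}{w(\dist(b,a))\,\bP(a,\tau)}\qquad\text{over }a,b\in\cX,\ \tau\in\cX^{N-1}.
\]
Suppose that the maximum exceeds $1$. Then $j=\dist(b,a)\geq1$ at a maximizer. Let $q_a$ be the total jump rate at $(a,\tau)$. Stationarity, divided by $\bP(a,\tau)$, reads $q_a=I_a+S_a$. Here $I_a$ is the inflow due to the first particle and $S_a$ the inflow due to the others. Similarly $q_b=I_b+S_b$.

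Maximality in $\tau$ gives $S_a\geq(1-C/N)S_b\geq S_b-C$. Since $|q_a-q_b|\leq C$, we get $I_a\leq I_b+C$. Maximality in $b$ gives $\bP(x,\tau)\leq A^{d-j}\bP(b,\tau)$ whenever $(x,b)\in E$. Maximality in $a$ gives $\bP(x,\tau)\geq A^{d+1-j}\bP(a,\tau)$ for the predecessor $x$ of $a$ on a shortest path from $b$. Hence $cA^{d+1-j}\leq CA^{d-j}$ with constants independent of $A$, which is false for large $A$. The last claim follows from $\Pi(\eta)=\bP(\sigma)N!/\prod_x\eta_x!$.
\end{proof}

We record three properties of an arbitrary free energy $\cF$.
\begin{itemize}
\item[(F1)] Since $\cF-\cS$ is Lipschitz, $c_ee^{p\cdot\xi_e}\asymp\mu_y$ for $p\in D^-\cF(\mu)$. By \eqref{e:boundary}, $\cI\to\infty$ at the boundary. Moreover, a positive multiple of $\cS$ plus a Lipschitz function has no local minimum on the boundary.
\item[(F2)] If $\cI\geq\psi$ on an open subset of $\cP_*$ with $\psi$ continuous, then $\cF(\mu_s)-\cF(\mu_t)\geq\int_s^t\psi(\mu_r)\,dr$ along solutions in that set. This follows by mollifying $\cF$. Hence $2\lambda\cF\leq\cI$ is equivalent to
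\begin{equation}\label{e:decay}
\cF\circ\Phi_t\leq e^{-2\lambda t}\cF\qquad(t\geq0).
\end{equation}
\item[(F3)] If $p=D\cF(\mu)$ exists, then $H(\mu,p)=0$. So $-v\cdot p=\cA(\mu,p;p)\asymp|p|^2$, locally uniformly in $\cP_*$. If $\cF(\pi^*)=0$ and $v(\pi^*)=0$, this gives $|p|\leq C|z|$ near $\pi^*$, and thus $\cF\leq C|z|^2$.
\end{itemize}

\begin{proposition}\label{p:free}
Every subsequence has a further subsequence along which $\max_\eta|V(\eta)/N-\cF(\eta/N)|\to0$ for some free energy $\cF$. If the dynamics is stable, the free energy is unique and $\cF\asymp|z|^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:harnack} and Stirling's formula, $V/N$ equals $\cS$ plus a uniformly Lipschitz function, up to $O(\log N/N)$. Its minimum is $0$, so the Arzel\`a--Ascoli theorem gives limit points $\cF$. Suppose that $\varphi$ is smooth and $\cF-\varphi$ has a strict local maximum at $\bar\mu\in\cP_*$. Then $V-N\varphi$ has local maxima $\eta$ with $\eta/N\to\bar\mu$, and there $V(\eta)-V(\eta-\xi_e)\geq D\varphi(\bar\mu)\cdot\xi_e-o(1)$. Now \eqref{e:stat} gives $H(\bar\mu,D\varphi)\leq0$. Minima are treated in the same way.

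For uniqueness we use the standard comparison with a strict subsolution. Assume stability. The point $\pi^*$ is stationary, hence lies in $\cP_*$. For large $\tau$, the function $\ell=\int_0^\tau|\Phi_t-\pi^*|^2dt$ satisfies $\ell\asymp|z|^2$, $|D\ell|\leq C|z|$ and $v\cdot D\ell\leq-|z|^2/2$. After multiplying $\ell$ by a small constant we have $H(\mu,D\ell)\leq-c|z|^2$.

Let $\cF_1,\cF_2$ be free energies, $\theta\in[0,1)$ and $\varphi=\theta\cF_1+(1-\theta)\ell$. By convexity, $H(\mu,D\varphi)\leq-c(1-\theta)|z|^2$ almost everywhere. By (F1), the maximizers of $\varphi-\cF_2$ form a compact subset of $\cP_*$. Suppose that $\pi^*$ is not among them. In a neighborhood of this set, a mollification $\tilde\varphi$ satisfies $H(\mu,D\tilde\varphi)<0$, while $\cF_2-\tilde\varphi$ has a local minimum there. This is impossible, so $\pi^*$ is a maximizer.

Taking $\theta=0$ gives $\cF_2-\cF_2(\pi^*)\geq\ell$. Hence every free energy vanishes at $\pi^*$, and is comparable to $|z|^2$ by (F3). Letting $\theta\to1$ gives $\cF_1\leq\cF_2$, and equality follows by symmetry.
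\end{proof}

\section{Consequences of stability}\label{s:nonlinear}

We first show that exponential decay of a free energy implies the transport inequality and stability.

\begin{lemma}\label{l:ET}
Let $\cF$ be a free energy with a single zero $\pi^*$, satisfying \eqref{e:decay} with $\lambda>0$. Then $\cW(\cdot,\pi^*)\leq\sqrt{2\cF/\lambda}$ and the dynamics is stable.
\end{lemma}

\begin{proof}
Let $\varphi$ be as in the definition of $\cW$, let $0<\theta<1$, and let $\mu$ minimize $\sqrt{2\cF/\lambda}-\theta\varphi$. Suppose that $\mu\neq\pi^*$. Then $\mu\in\cP_*$ by (F1), and $p=\theta\sqrt{2\lambda\cF(\mu)}\,D\varphi(\mu)$ belongs to $D^-\cF(\mu)$. So $H(\mu,p)\geq0$, and $-v\cdot p\geq2\lambda\cF(\mu)$ by \eqref{e:decay}. This leads to the contradiction
\[
2\lambda\cF(\mu)\leq H(\mu,p)-v\cdot p=\cA(\mu,p;p)\leq2\theta^2\lambda\cF(\mu).
\]
Thus $\pi^*$ is the minimizer, and $\theta\to1$ gives the transport inequality.

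By (F1) we have $\cA(\mu,p;\psi)\leq C|\psi|^2$ for $p\in D^-\cF(\mu)$. Linear test functions therefore give $\cF\geq c|z|^2$. The point $\pi^*$ is interior by (F1) and stationary by \eqref{e:decay}, so $\cF\leq C|z|^2$ by (F3). Now \eqref{e:decay} implies stability.
\end{proof}

We will use the following classical fact on characteristics, see \cite[Chapters 5 and 6]{CaS}. Let $H$ be $C^2$ and superlinear in $p$, with $D_p^2H>0$. Let $\cF$ be a locally Lipschitz viscosity solution of $H=0$ in an open set, differentiable at $\gamma_0$. Solve
\[
\dot\gamma=D_pH(\gamma,p),\qquad\dot p=-D_\mu H(\gamma,p),\qquad p_0=D\cF(\gamma_0)
\]
for $t\leq0$. As long as $\gamma$ stays in the open set, $\cF$ is differentiable at $\gamma_t$ and $D\cF(\gamma_t)=p_t$.

Our Hamiltonian has these properties on $\cP_*\times\mathsf T$ by strong connectivity. By (F1), the curve $t\mapsto\gamma_{-t}$ solves a master equation on the reversed graph with rates bounded above and below. So it stays in a compact subset of $\cP_*$ for all time. Note also that
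\begin{equation}\label{e:char}
\frac d{dt}\cF(\gamma_t)=p\cdot D_pH=\sum_ec_e\,\phi(e^{p\cdot\xi_e},1)\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:nonlinear}]
\textbf{(i)} This is contained in Proposition~\ref{p:free}.

\textbf{(ii)} We claim that
\begin{equation}\label{e:gradlower}
|D\cF(\mu)|\geq c|z|
\end{equation}
at all points of differentiability. Consider the characteristic with $\gamma_0=\mu$. By \eqref{e:char} and (i), $|\gamma_{-\tau}-\pi^*|\leq C|z|$ for all $\tau\geq0$. By stability we can fix $\tau$, independently of $\mu$, such that $|\Phi_\tau(\gamma_{-\tau})-\pi^*|\leq|z|/2$. For $|p|\leq1$ we have $|D_\mu H|+|D_pH-v|\leq C|p|$. By Gronwall's lemma, either $|p_0|\geq e^{-C\tau}$ or $|\mu-\Phi_\tau(\gamma_{-\tau})|\leq C_\tau|p_0|$. Both cases give \eqref{e:gradlower}.

By \eqref{e:gradlower}, (F3) and (i), we have $\cI\geq c\cF$ on compact subsets of $\cP_*$. Near the boundary this holds by (F1).

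\textbf{(iii)} This is (F2).

\textbf{(iv)} This follows from Lemma~\ref{l:ET}, and so does the converse statement.
\end{proof}

\begin{proposition}[A Bochner criterion]\label{p:bochner}
Set $\cB(\mu,p)=\frac12\bigl(v\cdot D_\mu H-p\cdot Dv\,D_pH\bigr)$. Assume that the dynamics is stable and that
\begin{equation}\label{e:bochner}
\cB(\mu,p)\geq\lambda\,p\cdot D_pH(\mu,p)
\end{equation}
whenever $p=D\cF(\mu)$. Then $\lambda_*\geq\lambda$. In particular, it suffices to check \eqref{e:bochner} on $\{H=0\}$, which requires no knowledge of $\cF$.
\end{proposition}

\begin{proof}
Along a characteristic, $\frac d{dt}(-v\cdot p)=2\cB$. By \eqref{e:char}, the quantity $-v\cdot p-2\lambda\cF$ is non-decreasing. By \eqref{e:char} and \eqref{e:gradlower}, $\frac d{dt}\cF\geq c\cF$ along the curve. So $\gamma_t\to\pi^*$ as $t\to-\infty$, and the quantity tends to $0$. It is therefore non-negative at $t=0$.
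\end{proof}

\begin{remark}[Gibbs rates]\label{r:gibbs}
For Gibbs rates, $\cF=\cS+U-\min(\cS+U)$ satisfies $D\cF\cdot\xi_{xy}=\log(c_{yx}/c_{xy})$. So it is a free energy, and $\cI=\sum_{x,y}c_{xy}\log(c_{xy}/c_{yx})$ as in \cite{EFS}. Moreover $D_pH(\mu,D\cF)=-v$, so characteristics are time-reversed solutions. Thus \eqref{e:bochner} is the Hessian bound that characterizes $\Ric\geq\lambda$ in \cite{EFS}, imposed only in the direction of the gradient.

Since $a\vartheta(\log\frac ba)+b\vartheta(\log\frac ab)$ is the logarithmic mean of $a$ and $b$, the form $\cA(\mu,D\cF;\cdot)$ is the action of \cite{EFS}. Our $\cW$ is then the dual expression of their Riemannian distance $\cW'$. Indeed, $\cW\leq\cW'$ by the Cauchy--Schwarz inequality. For the converse, put $\mu^\eps=(1-\eps)\mu+\eps\pi^*$ and note that $c_e(\mu)\leq(1+C\eps)c_e(\mu^\eps)$. Hence a mollification of $\mu\mapsto(1-C\eps)\cW'(\mu^\eps,\mu_1)$ is an admissible test function, and we let $\eps\to0$.
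\end{remark}

\section{The invariant law of the particle system}\label{s:stationary}

In this section the dynamics is stable. Proposition~\ref{p:free} determines $V$ up to $o(N)$, but we need information on its increments over a single jump.

\subsection{Near the equilibrium}
On $\mathsf T$, let $J=Dv(\pi^*)$ and $K=\frac12\sum_ec_e(\pi^*)\xi_e\xi_e^\top$. Stability gives $|e^{tJ}|\leq Ce^{-ct}$, so there is a positive definite matrix $\Sigma$ with
\begin{equation}\label{e:lyap}
J\Sigma+\Sigma J^\top=-2K .
\end{equation}
The next lemma is a local limit theorem in ratio form; compare \cite{SB} for chains on the integers.

\begin{lemma}\label{l:local}
There is $\rho_0>0$ such that for $|z|\leq\rho_0$,
\begin{align}
\Pi(\eta-\xi_e)/\Pi(\eta)&=1+\xi_e\cdot\Sigma^{-1}z+O(|z|^2+1/N),\label{e:ratio}\\
V(\eta)&=\tfrac N2\,z\cdot\Sigma^{-1}z+O(N|z|^3+N^{-1/2}).\label{e:Vlocal}
\end{align}
Moreover $V\geq cN|z|^2-C$ everywhere, $\max\Pi\asymp N^{-n/2}$, and $K\geq\lambda_*\Sigma$.
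\end{lemma}

\begin{proof}
For lattice vectors $a\in\mathsf T$ put $r_a(\eta)=\Pi(\eta-a)/\Pi(\eta)$, and write $r_e=r_{\xi_e}$. Fix $o\in\cX$ and define $p(\eta)\in\mathsf T$ by $p\cdot a=r_a-1$ for $a=\delta_x-\delta_o$, $x\in\cX$. Set
\[
u=\Sigma p-z,\qquad\omega(\eta)=\max_e|u(\eta-\xi_e)-u(\eta)|,\qquad R=|p|^2+|u|^2+1/N .
\]

\emph{Step 1: $p$ is small near $\pi^*$.} Let $\eta_N/N\to\pi^*$. By Lemma~\ref{l:harnack} and \eqref{e:stat}, the functions $a\mapsto\Pi(\eta_N+a)/\Pi(\eta_N)$ converge along subsequences to positive harmonic functions of the random walk with steps $-\xi_e$ and rates $c_e(\pi^*)$. This walk is irreducible and centered and has finite range. Its positive harmonic functions are constant by the Choquet--Deny theorem \cite{CD}. Hence for every $\eps>0$ there is $\rho_1>0$ such that $|p|,|u|,\omega\leq\eps$ when $|z|\leq2\rho_1$ and $N$ is large.

\emph{Step 2: equations for $p$ and $u$.} From $r_{\delta_y-\delta_o}(\eta)=r_e(\eta)r_{\delta_x-\delta_o}(\eta-\xi_e)$ we get
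\begin{equation}\label{e:re}
r_e=1+p\cdot\xi_e+O(R+\omega).
\end{equation}
By \eqref{e:stat},
\[
\Pi(\eta)L^*r_a(\eta)=\sum_e\bigl[q_e(\eta-\xi_e)\Pi(\eta-\xi_e-a)-q_e(\eta)\Pi(\eta-a)\bigr].
\]
Subtract \eqref{e:stat} at $\eta-a$, and use $q_e(\eta)-q_e(\eta-a)=Dc_e(\mu)\cdot a+O(1/N)$. For $a=\delta_x-\delta_o$ this gives
\[
L^*r_a=\sum_e(Dc_e\cdot a)\bigl[r_e(\eta)r_a(\eta-\xi_e)-r_a(\eta)\bigr]+O(1/N)=p\cdot Ja+O(R+\omega).
\]
By \eqref{e:re}, also $L^*z=-Jz-2Kp+O(R+\omega)$. With \eqref{e:lyap} we obtain
\[
L^*p=J^\top p+O(R+\omega),\qquad L^*u=-Ju+O(R+\omega).
\]

\emph{Step 3: a maximum principle.} Put $Y=u\cdot\Sigma^{-1}u$ and $P=p\cdot\Sigma p$. By \eqref{e:lyap}, the linear drifts above expand $Y$ and contract $P$. Recall that $q_e^*\asymp N$ and that the increments of $p$ are $O(\omega+1/N)$. For $|z|\leq\rho_1$, Taylor's formula gives
\begin{align*}
L^*Y&\geq cY+cN\omega^2-C\sqrt Y(R+\omega),\\
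L^*(P^2)&\leq-cP^2+CP^{3/2}(R+\omega)+CN(P+\omega^2+N^{-2})(\omega^2+N^{-2}).
\end{align*}
For small $\eps$, Young's inequality turns these into
\begin{align*}
L^*Y&\geq c(Y+N\omega^2)-CP^2-CN^{-2},\\
L^*(P^2)&\leq-cP^2+C\eps(Y+N\omega^2)+CN^{-2},
\end{align*}
with constants independent of $\eps$. Choose $A$ large and then $\eps$ small. The function $G=Y-AP^2$ then satisfies $L^*G\geq cG-CN^{-2}$.

Let $\tau$ be the exit time of the reversed chain from $\{|z|\leq\rho_1\}$. Dynkin's formula gives $G(\eta)\leq CN^{-2}+C\,\mathbb E_\eta e^{-c\tau}$. In the stationary chain, jumps that land in $\{|z|>\rho_1\}$ occur at mean rate at most $CN\,\Pi(|z|>\rho_1)$. Therefore
\[
\Pi(\eta)\,\mathbb E_\eta e^{-c\tau}\leq CN\,\Pi(|z|>\rho_1).
\]
By Proposition~\ref{p:free}, $\mathbb E_\eta e^{-c\tau}$ is exponentially small in $N$ for $|z|\leq\rho_0$, if $\rho_0$ is small enough. There we obtain $|u|\leq C\sqrt A\,|p|^2+C/N$. Since $|p|\leq C(|u|+|z|)$ and $|u|\leq\eps$, it follows that $|u|\leq C(|z|^2+1/N)$. After decreasing $\rho_0$ the same bound holds for $\omega$, and \eqref{e:re} gives \eqref{e:ratio}.

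\emph{Conclusion.} Sum the logarithm of \eqref{e:ratio} along a lattice path of length $O(N|z|+1)$, starting from a lattice point nearest to $N\pi^*$. This gives \eqref{e:Vlocal} up to an additive constant, for a smaller $\rho_0$. The constant is $O(N^{-1/2})$, because $\min V=0$ is attained in the ball. The next two claims follow with Proposition~\ref{p:free}.

Finally, \eqref{e:Vlocal} gives $\cF=\frac12z\cdot\Sigma^{-1}z+O(|z|^3)$. Linearizing Theorem~\ref{t:nonlinear}(iii) yields $J^\top\Sigma^{-1}+\Sigma^{-1}J\leq-2\lambda_*\Sigma^{-1}$. By \eqref{e:lyap} this is $K\geq\lambda_*\Sigma$.
\end{proof}

\subsection{Away from the equilibrium}
Where $\cF$ has a kink, the increments of $V$ need not converge. Their average under the jump rates still obeys the one-sided bound that we need.

\begin{lemma}\label{l:bulk}
If $\eta_N/N\to\mu\in\cP_*$, then $\liminf_N\bigl(-\frac1NLV(\eta_N)\bigr)\geq\cI(\mu)$.
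\end{lemma}

\begin{proof}
Write $\eta=\eta_N$, $\bar c=\sum_ec_e(\mu)$ and $\beta_e=c_e(\mu)/\bar c$. Let $\delta>0$ be small and $k=\lfloor\delta N\rfloor$. Constants do not depend on $\delta$, and $o(1)$ refers to $N\to\infty$. For a word $w=e_1\dots e_j$ of edges, set
\[
b(\zeta;w)=\prod_{i\leq j}b_{e_i}(\zeta-\xi_{e_1}-\dots-\xi_{e_{i-1}}),\qquad b_e(\zeta)=\frac{q_e(\zeta-\xi_e)}{\sum_{e'}q_{e'}(\zeta)} .
\]
Let $m=(m_e)$ be the letter counts of $w$, and $\xi m=\sum_em_e\xi_e$. Iterating \eqref{e:stat} gives
\begin{equation}\label{e:words}
\Pi(\zeta)=\sum_{|w|=j}b(\zeta;w)\,\Pi(\zeta-\xi m).
\end{equation}
Within distance $O(k)$ of $\eta$ we have $b_e=\beta_ee^{O(\delta)}$, and $\log b_e$ changes by $O(1/N)$ per lattice step. By Stirling's formula, the weights of all words with given counts $m$, $|m|\leq k$, add up to
\begin{equation}\label{e:types}
\exp\bigl(-\Xi(m)+O(\delta k)\bigr),\qquad\Xi(m)=\sum_em_e\log\frac{m_e}{|m|\beta_e}.
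\end{equation}

For $\zeta=\eta$ and $j=k$, the normalized terms of \eqref{e:words} define a probability $\mathbb P$ on words. It is the law of the first $k$ jumps of the reversed chain. By Lemma~\ref{l:harnack}, at each step every letter has conditional probability at least $2c_0>0$. Call $m$ \emph{good} if $\min_em_e\geq c_0k$ and $\mathbb P(m)\geq e^{-\delta k}$. There are polynomially many counts, so $\mathbb P(m\text{ is good})\to1$.

\emph{Inserting one jump.} Insert the letter $e$ at any of the $k+1$ positions of $w$, and call the result $w'$. In $b(\eta+\xi_e;w')$, the factors before the new letter are those of $b(\eta;w)$ shifted by one lattice step. The factors after it are unchanged. Hence $b(\eta+\xi_e;w')\geq e^{-C\delta}\beta_eb(\eta;w)$. Each $w'$ is obtained in $m_e+1$ ways, so \eqref{e:words} gives
\[
\frac{\Pi(\eta+\xi_e)}{\Pi(\eta)}\geq e^{-C\delta}\,\mathbb E\,\frac{(k+1)\beta_e}{m_e+1}.
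\]
Restrict to good counts and apply Jensen's inequality. This yields
\begin{equation}\label{e:insert}
-\frac{LV(\eta)}{N\bar c}\geq\min_{m\text{ good}}D(m)-C\delta-o(1),\qquad D(m)=\sum_e\beta_e\log\frac{k\beta_e}{m_e}.
\end{equation}

\emph{Deleting many jumps.} Let $m$ be good, $l_e=\lfloor\sqrt\delta\,k\beta_e\rfloor$ and $\zeta=\eta-\xi l$. By \eqref{e:types} and $\mathbb P(m)\geq e^{-\delta k}$,
\[
V(\eta)\geq V(\eta-\xi m)+\Xi(m)-C\delta k .
\]
In the expansion \eqref{e:words} of $\Pi(\zeta)$, keep only the words with counts $m-l$. This gives
\[
V(\zeta)\leq V(\eta-\xi m)+\Xi(m-l)+C\delta k .
\]
The Hessian of $\Xi$ is $O(1/k)$ between $m-l$ and $m$. Hence $V(\zeta)-V(\eta)\leq\sqrt\delta\,kD(m)+C\delta k$. With $t=\delta^{3/2}/\bar c$ we have $\zeta/N\to\mu-tv(\mu)$. Proposition~\ref{p:free} and \eqref{e:insert} now give
\[
\liminf_N\Bigl(-\frac{LV(\eta)}N\Bigr)\geq\frac{\cF(\mu-tv(\mu))-\cF(\mu)}t-C\sqrt\delta .
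\]
Finally $\mu-tv(\mu)=\Phi_{-t}(\mu)+O(t^2)$. We let $\delta\to0$ and use (F2) together with the lower semicontinuity of $\cI$.
\end{proof}

\section{Convergence of the particle constants}\label{s:particles}

We write $\bE$ for expectation under $\bP$, and $\Ent f=\bE[f\log f]-\bE f\log\bE f$. The mean and the entropy of $f$ on a slice are $\bar f(\eta)$ and $\Ent(f|\eta)$. We put $h(a)=\phi(a,1)$.

Under $\bE_{\eta,e}$, let $\sigma$ be uniform on the slice $\eta$, let $i$ be a uniform particle at $x$, and let $\sigma'$ be obtained by moving $i$ to $y$. Then $\sigma'$ is uniform on the slice $\eta+\xi_e$. Given $\sigma'$, the label $i$ is uniform among its $\eta_y+1$ particles at $y$. The entropy production and the Dirichlet form are
\[
\cI_N(f)=\sum_{\eta,e}\Pi q_e\,\bE_{\eta,e}\,\phi\bigl(f(\sigma),f(\sigma')\bigr),\qquad
\cE(u)=\sum_{\eta,e}\Pi q_e\,\bE_{\eta,e}\bigl(u(\sigma')-u(\sigma)\bigr)^2 .
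\]
Thus $\lambda_N$ is the best constant in $2\lambda_N\Ent f\leq\cI_N(f)$ for $f>0$, and $\lsym$ is the best constant for symmetric $f$.

\subsection{Upper bounds}
\begin{lemma}\label{l:upper}
If $\limsup\lsym>0$, then the dynamics is stable. If it is stable, then $\limsup\lsym\leq\lambda_*$, $\limsup\lambda_N\leq\lms$ and $0<\lms\leq\lambda_*$.
\end{lemma}

\begin{proof}
Consider a subsequence along which $V/N\to\cF$. Given a mixture $\mu=\sum_k\theta_k\nu^k$, split the particles into groups of sizes $\theta_kN+O(1)$. Start them independently, with law $\nu^k$ in group $k$. By the law of large numbers \cite{Ku}, the empirical measure of group $k$ at time $t$ converges in probability to the solution of $\dot\nu^k_t=\nu^k_tQ(\mu_t)$. The law $P_t$ is exchangeable within each group. Stirling's formula and $-\log\bP=V-N\cS+O(\log N)$ give
\[
\frac1N\cH(P_t|\bP)\to\cF(\mu_t)+\sum_k\theta_k\cH(\nu_t^k|\mu_t).
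\]
If $\lsym\geq\lambda$ along the subsequence, a single group gives \eqref{e:decay}. If $\lambda_N\geq\lambda$, the whole right-hand side decays at rate $2\lambda$. Differentiating at $t=0$ shows that the quotient in \eqref{e:ms} is at least $\lambda$ when $\cF$ is differentiable at $\mu$. Other $\mu$ are reached by translating the mixture. This proves both upper bounds in the stable case.

Suppose now only that $\lsym\geq\lambda>0$ along the subsequence. For $|s|\leq1$ we have $\cI_N(e^{s\eta_x})\leq CNs^2\,\bE e^{s\eta_x}$. Herbst's argument gives $\log\bE e^{s(\eta_x-\bE\eta_x)}\leq CNs^2$, and so $\Pi(\eta)\leq\exp(-c|\eta-\bE\eta|^2/N)$. Hence $\cF$ has a single zero, and Lemma~\ref{l:ET} gives stability.

Trivial mixtures give $\lms\leq\lambda_*$. For $\mu$ in a compact subset of $\cP_*$ we have $\cJ(\nu|\mu)\geq c\,\cH(\nu|\mu)$, by $\phi(a,b)\geq(\sqrt a-\sqrt b)^2$ and connectivity. Near the boundary $\cI\to\infty$, while $\sum_k\theta_k\cH(\nu^k|\mu)\leq\log d$. Together with $\lambda_*>0$ this gives $\lms>0$.
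\end{proof}

From now on the dynamics is stable, and we prove the two lower bounds together. In the \emph{symmetric case}, all functions are symmetric and $\bar\lambda=\lambda_*$. In the \emph{general case}, they are arbitrary and $\bar\lambda=\lms$.

\subsection{A dual bound on the entropy production}
For $S\in[1,\infty]$ and $a,b\geq0$ set
\[
\phi_S(a,b)=\sup_{s\leq S}\{as-b(e^s-1)\}.
\]
This function is convex and $1$-homogeneous. It is at most $\phi=\phi_\infty$, with equality if $a\leq e^Sb$. For finite $S$,
\begin{equation}\label{e:hell}
(\sqrt a-\sqrt b)^2\leq\phi_S(a,b)\leq C_S(\sqrt a-\sqrt b)^2 .
\end{equation}
Let $\cI_N^S$ be defined like $\cI_N$ with $\phi_S$ in place of $\phi$.

Consider random variables $t=t_{\eta,e}\in[-\infty,\infty)$ that depend on $(\sigma,i)$ and on independent auxiliary randomness. We call them \emph{admissible} if $\bE_{\eta,e}[e^t|\sigma']=1$. Let $s_e(\eta)$ be numbers with $s_e+t\leq S$. Inserting $s_e+t$ in the definition of $\phi_S$, with the convention $0\cdot\infty=0$, we obtain
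\begin{equation}\label{e:dual}
\cI^S_N(f)\geq\bE[\bar fR_s]+\sum_{\eta,e}\Pi q_e\,\bE_{\eta,e}[f(\sigma)t],
\end{equation}
where
\[
R_s(\eta)=\sum_e\Bigl[q_e(\eta)s_e(\eta)-q_e^*(\eta)\bigl(e^{s_e(\eta-\xi_e)}-1\bigr)\Bigr].
\]
We will choose $s$ to control the occupation numbers and $t$ to control the entropy within slices.

\subsection{Entropy within a slice}
This subsection is needed only in the general case. Fix $0<\lambda<\lambda'<\lms$ and put
\[
\Delta(\mu)=\sup\sum_k\theta_k\bigl[2\lambda'\cH(\nu^k|\mu)-\cJ(\nu^k|\mu)\bigr],\qquad\Delta_\rho(\mu)=\inf_{|\tilde\mu-\mu|\leq\rho}\Delta(\tilde\mu),
\]
where the supremum is over mixtures with barycenter $\mu$. By \eqref{e:ms},
\begin{equation}\label{e:Delta}
0\leq\Delta\leq2\lambda'\log d,\qquad\Delta\leq\cI-2\lambda'\cF,\qquad\Delta_\rho=0\ \text{ on }\{|z|\leq\rho\}.
\end{equation}
The last property holds because $\cI(\pi^*)=0$.

Let $\sigma^{ij}$ be $\sigma$ with the particles $i,j$ exchanged, and set
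\[
\cT(f|\eta)=\frac1N\sum_{i,j}\bE\Bigl[\bigl(\sqrt{f(\sigma^{ij})}-\sqrt{f(\sigma)}\bigr)^2\Big|\,\eta\Bigr].
\]
An exchange can be carried out by at most $2d$ jumps along $E$. Each jump is used by at most $CN$ triples $(\sigma,i,j)$. So Lemma~\ref{l:harnack} gives
\begin{equation}\label{e:transp}
\bE\,\cT(f|\eta)\leq C\,\cE(\sqrt f).
\end{equation}

\begin{lemma}\label{l:slice}
Let $\cC\subset\cP_*$ be compact and $\eps>0$. There are $\rho>0$ and $S'<\infty$ such that for large $N$, all $\eta$ with $\mu\in\cC$ and all $f\geq0$, there are admissible $t\leq S'$ with
\[
\sum_eq_e\,\bE_{\eta,e}[f(\sigma)t]\geq2\lambda\Ent(f|\eta)-N\Delta_\rho(\mu)\bar f(\eta)-\eps\,\cT(f|\eta).
\]
\end{lemma}

\begin{proof}
We may assume $\bar f(\eta)=1$. We choose the parameters $\kappa,\delta,S,\rho$ in this order, and put $m=\lceil\kappa N\rceil$.

\emph{Step 1: decomposition of the entropy.} As in the martingale method of Lu and Yau \cite{LY}, we reveal the particles one at a time. Under $\mathbb U$, let $\sigma$ be uniform on the slice and let $i_1,\dots,i_N$ be an independent uniform ordering of the labels. Let $\mathbb E$ be expectation under $f\mathbb U$. Let $\cG_k$ be generated by $(i_j,\sigma_{i_j})_{j<k}$.

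The particles $i_k,\dots,i_N$ have $\cG_k$-measurable occupation numbers $\eta^k$ and empirical measure $\mu^k$. Let $\nu^k$ be the law of $\sigma_{i_k}$ under $f\mathbb U$, given $\cG_k$ and $i_k$. Then $\mathbb E[\nu^k|\cG_k]=\mu^k$, and the chain rule for entropy reads
\[
\Ent(f|\eta)=\sum_{k\leq N-m}\mathbb E\,\cH(\nu^k|\mu^k)+\mathbb U\bigl[\Ent_{\mathbb U}(f|\cG_{N-m+1})\bigr].
\]

For the last term we use a theorem of Salez \cite{Sa}: on a slice of $m$ particles with smallest non-zero occupation number $m_0$, the uniform measure satisfies $\Ent(f)\leq C\log(m/m_0)\,\cT(f)$. Here $C$ is universal and $\cT$ is defined with $m$ in place of $N$. Fix $\sigma$ and $i\neq j$. Both labels are among the last $m$ with probability at most $(m/N)^2$. Given this event, $\log(m/m_0)$ has expectation at most $C_\cC$, by Hoeffding's inequality for sampling without replacement. So the last term is at most $C_\cC\kappa\,\cT(f|\eta)$.

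Let $B_k=\{|\mu^k-\mu|\leq\rho\}$. For $k\leq N-m$, Hoeffding's inequality gives $\mathbb U(B_k^c|\sigma)\leq Ce^{-cN}$. With $f_k=\mathbb U[f|\cG_k]$ we have
\[
\mathbb E\bigl[\cH(\nu^k|\mu^k)\one_{B_k^c}\bigr]=\mathbb U\bigl[(h(f_{k+1})-h(f_k))\one_{B_k^c}\bigr]\leq\mathbb U\bigl[h(f)\one_{B_k^c}\bigr]\leq Ce^{-cN}\Ent(f|\eta).
\]
Altogether,
\begin{equation}\label{e:chain}
\sum_{k\leq N-m}\mathbb E\bigl[\cH(\nu^k|\mu^k)\one_{B_k}\bigr]\geq(1-o(1))\Ent(f|\eta)-C_\cC\kappa\,\cT(f|\eta).
\end{equation}

\emph{Step 2: the test function.} Fix $e=(x,y)$ and write $g=\nu^k/\mu^k$. If $k\leq N-m$, $f_k>0$ and $B_k$ holds, set $w_k=\min(g_x/g_y,e^S)$, with $0/0=1$. Otherwise set $w_k=1$. When the moved particle is $i=i_k$, define
\[
e^t=w_k\,\frac{\eta^k_y+1}{\eta^k_y+w_k}\prod_{j<k,\ \sigma_{i_j}=y}\frac{\eta_y^j+1}{\eta_y^j+w_j}
=(\eta_y+1)\,\frac{w_k}{\eta^k_y+w_k}\prod_{j<k,\ \sigma_{i_j}=y}\frac{\eta_y^j}{\eta_y^j+w_j}.
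\]
This depends only on the ordering and on the values revealed before step $k$, which agree in $\sigma$ and $\sigma'$.

The second form describes a rule for guessing $i$ from $\sigma'$. Run through the particles of $\sigma'$ at $y$ in order, and stop at $i_k$ with probability $w_k/(\eta_y^k+w_k)$. At the last such particle $\eta_y^k=0$ and $w_k=1$, so the rule always stops. It selects $i$ with probability $e^t/(\eta_y+1)$. Hence $t$ is admissible. Whenever $w_k\neq1$ we have $\eta_y^k\geq c\kappa N$, so $t\leq S+C/\kappa=:S'$.

Now $q_e\bE_{\eta,e}[ft]=Q_e^N(\mu)\,\mathbb E\sum_{i:\sigma_i=x}t$. Put $l_k=\log\frac{\eta^k_y+w_k}{\eta^k_y+1}$. Step $k$ contributes $\log w_k-l_k$ to this sum if $\sigma_{i_k}=x$, and $-\eta_x^kl_k$ if $\sigma_{i_k}=y$. Since $l_k\leq(w_k-1)/(\eta^k_y+1)$, its conditional mean on $B_k$, for $k\leq N-m$, is
\begin{align*}
\mu^k_x\bigl[g_x\log w_k-(g_x+\eta_y^kg_y)l_k\bigr]
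&\geq\mu_x^k\Bigl[\phi_S(g_x,g_y)-\frac{(g_x-g_y)(w_k-1)}{\eta_y^k+1}\Bigr]\\
&\geq(1-o(1))\,\mu_x^k\,\phi_S(g_x,g_y).
\end{align*}
The other steps contribute zero. Therefore
\begin{equation}\label{e:gain}
\sum_eq_e\bE_{\eta,e}[ft]\geq(1-C\rho-o(1))\sum_{k\leq N-m}\mathbb E\Bigl[\one_{B_k}\sum_ec_e(\mu^k)\phi_S(g_x,g_y)\Bigr].
\end{equation}

\emph{Step 3: comparison with mixtures.} Work on $B_k$, where $g\leq C_\cC$, and put $\zeta=(1-\delta)(\nu^k-\mu^k)$. The density of $\mu^k+\zeta$ with respect to $\mu^k$ is $\delta+(1-\delta)g$. Take $e^S\geq C_\cC/\delta$, so that $\phi=\phi_S$ on its values. By convexity of $\phi_S$,
\[
\sum_ec_e(\mu^k)\phi_S(g_x,g_y)\geq\cJ(\mu^k+\zeta|\mu^k).
\]
The ratio $h(\delta+(1-\delta)a)/h(a)$ tends to $1$ as $\delta\to0$, uniformly for bounded $a\geq0$. So $\cH(\mu^k+\zeta|\mu^k)\geq(1-o_\delta(1))\cH(\nu^k|\mu^k)$.

As long as $\mu'$ and $\mu'+\zeta$ stay in a compact subset of $\cP_*$, both $\cJ(\mu'+\zeta|\mu')$ and $\cH(\mu'+\zeta|\mu')$ are comparable to $|\zeta|^2$. Their gradients in $\mu'$ are $O(|\zeta|^2)$. Replacing $\mu^k$ by any $\tilde\mu$ with $|\tilde\mu-\mu|\leq\rho$ thus changes them by a factor $1+O_\delta(\rho)$. Given $\cG_k$, the measures $\tilde\mu+\zeta$ form a mixture with barycenter $\tilde\mu$. Hence
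\[
\mathbb E\bigl[\cJ(\tilde\mu+\zeta|\tilde\mu)\big|\cG_k\bigr]\geq2\lambda'\,\mathbb E\bigl[\cH(\tilde\mu+\zeta|\tilde\mu)\big|\cG_k\bigr]-\Delta(\tilde\mu).
\]
Insert these bounds in \eqref{e:gain} and use \eqref{e:chain}. For small $\kappa,\delta,\rho$, optimizing over $\tilde\mu$ gives the claim.
\end{proof}

\subsection{A sharp defective inequality}
\begin{proposition}\label{p:defective}
Let $0<\lambda<\bar\lambda$. There are $S,C<\infty$ such that for large $N$,
\begin{equation}\label{e:defective}
\cI_N^S(f)\geq2\lambda\,\bE[f\log f]-C\,\bE f\qquad\text{whenever }f\geq0,\ \bE f\leq1 .
\end{equation}
Moreover, for real functions $u$,
\begin{equation}\label{e:hardy}
\bE[u^2V]\leq C\cE(u)+C\,\bE u^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda'\in(\lambda,\bar\lambda)$ and $\eps>0$. We choose $s$ in \eqref{e:dual} separately in three regions.

\emph{Near the boundary.} Take $s_e=-\log(\mu_y+\alpha)$. Since $q_e^*\leq C\eta_y$, for large $N$ we have
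\[
R_s\geq N\Bigl(\sum_ec_e(\mu)\log\frac1{\mu_y+\alpha}-C\Bigr),
\]
with $C$ independent of $\alpha$. Recall that $V\leq CN$. By \eqref{e:boundary} we can fix $\alpha>0$ and a compact neighborhood $\cC_0\subset\cP_*$ of $\pi^*$ such that $R_s\geq2\lambda'(V+N\log d)$ outside $\cC_0$.

Let $\cC\subset\cP_*$ be a compact neighborhood of $\cC_0$. In the general case, take $\rho$ and $t$ from Lemma~\ref{l:slice} on $\cC$, and $t=0$ elsewhere. In the symmetric case, take $t=0$, $\Delta=0$ and any small $\rho$; then \eqref{e:Delta} still holds. Put $W=N\Delta_\rho$ on $\cC$ and $W=2\lambda'N\log d$ elsewhere. Our aim is
\begin{equation}\label{e:aim}
R_s\geq2\lambda V+W-C ,
\end{equation}
which the first choice of $s$ achieves outside $\cC_0$.

\emph{Near the equilibrium.} Take $s_e=-p\cdot\xi_e$ with $p=\Sigma^{-1}z$. By \eqref{e:ratio},
\[
R_s=N\sum_ec_e\bigl[s_e-(1-s_e)(e^{s_e}-1)\bigr]+O(N|z|^3+1)=Np\cdot Kp+O(N|z|^3+1).
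\]
By $K\geq\lambda_*\Sigma$ and \eqref{e:Vlocal}, this gives \eqref{e:aim} for $|z|\leq r$, for some small $r\leq\rho$.

\emph{In between.} Take $s_e(\eta)=V(\eta)-V(\eta+\xi_e)$, which is bounded near $\cC$. By \eqref{e:stat},
\[
R_s=-LV-\sum_e\bigl[q_e(\eta-\xi_e)-q_e(\eta)\bigr]=-LV+O(1).
\]
Let $\eta_N/N\to\mu$ within $\cC\cap\{|z|\geq r/2\}$. Then $W(\eta_N)\leq N\Delta(\mu)$ for large $N$. By Lemma~\ref{l:bulk} and \eqref{e:Delta},
\[
\liminf R_s(\eta_N)/N\geq2\lambda'\cF(\mu)+\Delta(\mu)>2\lambda\cF(\mu)+\Delta(\mu).
\]
By compactness, \eqref{e:aim} holds on this set for large $N$.

\emph{Gluing.} Call the three choices $s^j$. Let $\chi_j(\mu)$ be a smooth partition of unity subordinate to the three regions, and $s=\sum_j\chi_js^j$. The exponential is convex and $\chi_j$ changes by $O(1/N)$ per jump. Hence $R_s\geq\sum_j\chi_jR_{s^j}-C$. So $s$ is bounded and satisfies \eqref{e:aim} everywhere.

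Outside $\cC$ we use $\Ent(f|\eta)\leq\bar fN\log d$. Then \eqref{e:dual}, Lemma~\ref{l:slice}, \eqref{e:transp} and \eqref{e:hell} give, for some finite $S$ and all $f\geq0$,
\begin{equation}\label{e:lyapunov}
(1+C_1\eps)\,\cI_N^S(f)\geq2\lambda\,\bE[fV]+2\lambda\,\bE\Ent(f|\eta)-C\,\bE f .
\end{equation}
Here $C_1$ does not depend on $\eps$. Taking $f=u^2$ and using \eqref{e:hell} proves \eqref{e:hardy}.

\emph{Conclusion.} Put $\nu=\bar f\,\Pi$, which has mass $\mathsf m=\bE f\in(0,1]$. Then
\begin{equation}\label{e:split}
\bE[f\log f]=\bE[fV]+\bE\Ent(f|\eta)+\sum_\eta\nu\log\frac\nu{\max\Pi}.
\end{equation}
The vectors $\xi_e$ of a spanning tree form a basis of the lattice, which we identify with $\mathbb Z^n$. Extend $\nu$ by zero, and let $D$ be the sum of the squared increments of $\sqrt\nu$ over all edges of $\mathbb Z^n$.

For a probability on $\mathbb Z$, the Cauchy--Schwarz inequality gives $\max\nu\leq2\sqrt D$. On $\mathbb Z^n$, the Shannon entropy is at least the sum of the conditional entropies of each coordinate given the others. With Jensen's inequality, this gives $\sum\nu\log\nu\leq\frac n2\log(4D)$ for probabilities. By scaling and $\max\Pi\asymp N^{-n/2}$, for any $\eps'>0$ the last term of \eqref{e:split} is at most
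\[
\frac n2\,\mathsf m\log\frac{CND}{\mathsf m}\leq\eps'ND+C_{\eps'}\mathsf m .
\]

We claim that $ND\leq C\cE(\sqrt{\bar f})+C\,\bE[f(V+1)]$. For edges in $\{|z|\leq\rho_0\}$ this follows from \eqref{e:ratio}, $q_e\asymp N$ and $N|z|^2\leq C(V+1)$. On the other edges we use $(\sqrt a-\sqrt b)^2\leq a+b$ and $N\leq CV$.

By convexity, $\cE(\sqrt{\bar f})\leq\cE(\sqrt f)\leq\cI_N^S(f)$. With \eqref{e:lyapunov} we get $ND\leq C\cI_N^S(f)+C\mathsf m$. Thus \eqref{e:split} and \eqref{e:lyapunov} prove \eqref{e:defective} with a factor $1+C_1\eps+C\eps'$ on the left. Since $\lambda<\bar\lambda$, $\eps$ and $\eps'$ are arbitrary, this suffices.
\end{proof}

\subsection{Removing the defect}
\begin{lemma}\label{l:bounded}
Let $0<\lambda<\bar\lambda$ and $M<\infty$. For large $N$, we have $\cI_N(f)\geq2\lambda\Ent f$ whenever $0<f\leq M\,\bE f$.
\end{lemma}

\begin{proof}
We normalize $\bE f=1$. On $[0,M]$ we have $(\sqrt a-1)^2\leq h(a)\leq C_M(\sqrt a-1)^2$.

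\emph{Symmetric case.} Suppose that functions $f_N$ violate the inequality along a subsequence. We may assume $\eps_N=\Ent f_N\to\eps\in[0,\log M]$. Put $u_N=(\sqrt{f_N}-1)/\sqrt{\eps_N}$. Then $\bE u_N^2\leq1$ and $\cE(u_N)\leq2\lambda$. With $Z=\sqrt Nz$, \eqref{e:hardy} gives $\bE[u_N^2|Z|^2]\leq C$.

Regard $u_N$ as a function of $Z\in\mathsf T$ that is constant on lattice cells. By Lemma~\ref{l:local}, the corresponding density of $\Pi$ converges locally uniformly to that of the centered Gaussian $\gamma$ with covariance $\Sigma$. The difference quotients $\sqrt N(u_N(\eta+\xi_e)-u_N(\eta))$ are bounded in $L^2_{\rm loc}$. By the Kolmogorov--Riesz theorem, along a subsequence $u_N$ and its one-step translates converge to some $u$, in $L^2_{\rm loc}$ and almost everywhere. The quotients converge weakly to $\xi_e\cdot\nabla u$.

Put $f=(1+\sqrt\eps\,u)^2$. The ratio $\phi(a,b)/(\sqrt a-\sqrt b)^2$ tends to $2$ when $a$ and $b$ tend to the same positive number. Also $\nabla u=0$ almost everywhere on $\{f=0\}$. Weak lower semicontinuity therefore gives
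\begin{equation}\label{e:gauss}
2\lambda\geq\liminf\frac{\cI_N(f_N)}{\eps_N}\geq4\int\nabla u\cdot K\nabla u\,d\gamma\geq4\lambda_*\int\nabla u\cdot\Sigma\nabla u\,d\gamma .
\end{equation}

The bound on $\bE[u_N^2|Z|^2]$ allows us to pass to the limit in $\bE[2u_N+\sqrt{\eps_N}u_N^2]=0$ and in $\bE h(f_N)/\eps_N=1$. If $\eps>0$, we get $\int f\,d\gamma=1$ and $\Ent_\gamma f=\eps$. If $\eps=0$, we get $\int u\,d\gamma=0$ and $2\int u^2d\gamma=1$. The Gaussian logarithmic Sobolev inequality, respectively the Gaussian Poincar\'e inequality, gives $2\int\nabla u\cdot\Sigma\nabla u\,d\gamma\geq1$. Then \eqref{e:gauss} yields $\lambda\geq\lambda_*$, a contradiction.

\emph{General case.} Apply \eqref{e:dual} with $S=\infty$ and $s_e=\log(\bar f(\eta)/\bar f(\eta+\xi_e))$, so that $\bE[\bar fR_s]=\cI_N(\bar f)$. Take $t$ from Lemma~\ref{l:slice} for $|z|\leq\rho$, where $\Delta_\rho=0$, and $t=0$ elsewhere. By the symmetric case and \eqref{e:transp},
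\[
(1+C_1\eps)\cI_N(f)\geq2\lambda\Ent f-2\lambda\,\bE\bigl[\Ent(f|\eta)\one_{|z|>\rho}\bigr].
\]
By \eqref{e:hardy}, the last expectation is at most
\[
\bE[h(f)\one_{|z|>\rho}]\leq\frac CN\bE\bigl[(\sqrt f-1)^2V\bigr]\leq\frac CN\bigl(\cI_N(f)+\Ent f\bigr).
\]
Since $\lambda<\bar\lambda$ and $\eps>0$ are arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:particles}]
By Lemma~\ref{l:upper}, only the lower bounds in the stable case remain. Let $0<\lambda<\lambda'<\bar\lambda$, and let $S,C$ be given by Proposition~\ref{p:defective} for $\lambda'$. Let $f>0$ with $\bE f=1$, and put $\eps=\Ent f=\bE h(f)$. We show that $\cI_N(f)\geq2\lambda\eps$ for large $N$. This follows from \eqref{e:defective} if $\eps\geq C_0:=C/(2\lambda'-2\lambda)$, so assume $\eps<C_0$.

Let $k\geq2C_0$ be a large integer. For some $j\in\{1,\dots,k\}$, the levels $M=e^{2jk}$ and $M'=e^{2k}M$ satisfy
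\[
\bE[h(f)\one_{M<f\leq M'}]\leq\eps/k .
\]
Since $h(a)\geq a(\log a-1)$, we also have $\bE[f\one_{f>M}]\leq\eps/k\leq1/2$. The identity $\phi(a,b)=\phi(a,M)+\phi(M,b)+(a-M)\log(M/b)$, applied when $M$ lies between $a$ and $b$, gives
\[
\cI_N(f)\geq\cI_N(f\wedge M)+\cI_N(f\vee M).
\]

\emph{The lower part.} The function $f\wedge M$ has mean at least $1-\eps/k\geq1/2$. So Lemma~\ref{l:bounded} applies to it once $N$ is large, depending on $k$ but not on $f$. Using $h(a)\leq1-a$ on $[0,1]$, we get
\[
\cI_N(f\wedge M)\geq2\lambda'\Ent(f\wedge M)\geq2\lambda'\bigl(\bE[h(f)\one_{f\leq M}]-\eps/k\bigr).
\]

\emph{The upper part.} Let $\chi(A)$ equal $0$ for $A\leq\sqrt M$ and $1$ for $A\geq\sqrt{M'}$. In between, let it be affine in $\log A$, with slope $1/k$. Put $g=f\chi(\sqrt f)^2$, which is unchanged if $f$ is replaced by $f\vee M$.

The function $\Psi(A,B)=\phi_S(A^2,B^2)^{1/2}$ is $1$-homogeneous and Lipschitz. Indeed, on the segment $A+B=1$ it equals $|A-B|$ times a smooth function near the midpoint, and elsewhere its square is Lipschitz and positive. Hence
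\[
\Psi\bigl(\chi(A)A,\chi(B)B\bigr)\leq\Psi(A,B)+C_S(A\wedge B)|\chi(A)-\chi(B)|\leq\Psi(A,B)+\frac{C_S}k|A-B| .
\]
By \eqref{e:hell} and \eqref{e:defective}, it follows that
\[
(1+C_S/k)^2\,\cI_N(f\vee M)\geq\cI_N^S(g)\geq2\lambda'\bigl(\bE[h(f)\one_{f>M'}]-\eps/k\bigr)-C\eps/k .
\]
Here we used $g\log g\geq h(f)$ on $\{f>M'\}$, $g\log g\geq-f$ on $\{M<f\leq M'\}$, and $\bE g\leq\eps/k$.

Adding the two parts gives $(1+C_S/k)^2\cI_N(f)\geq\bigl(2\lambda'(1-3/k)-C/k\bigr)\eps$. For $k$ large enough, this implies $\cI_N(f)\geq2\lambda\eps$.
\end{proof}

\section{Some examples}\label{s:examples}

\subsection{Misanthrope processes}
Let $Q_{xy}(\mu)=k_{xy}\,c(\mu_x,\mu_y)$, where $k_{xy}>0$ on a strongly connected graph and $c\in C^2([0,1]^2)$ is positive. Put $j(r,s)=r\,c(r,s)$. In general these rates violate detailed balance.

\begin{proposition}
If $\partial_1j>0\geq\partial_2j$ on $[0,1]^2$, the dynamics is stable. Hence (i)--(iv) of Theorem~\ref{t:nonlinear} hold, and $\lambda_N$ has a positive limit.
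\end{proposition}

\begin{proof}
The linearization of \eqref{e:master} along a solution is a time-dependent master equation. Each edge $(x,y)$ contributes the rate $k_{xy}\partial_1j$ from $x$ to $y$, and the rate $-k_{xy}\partial_2j$ from $y$ to $x$. These rates are bounded, and bounded below on $E$. So all transition probabilities over unit time are bounded below, and Doeblin's argument gives $|D\Phi_t|\leq Ce^{-ct}$ on $\mathsf T$. A stationary point exists by Brouwer's theorem. Integrating along segments from it gives stability.
\end{proof}

\subsection{Resampling dynamics}
Let $Q_{xy}(\mu)=P_y(\mu)$ for $x\neq y$, with $P:\cP\to\cP_*$ of class $C^2$. This includes the logit dynamics $P(\mu)\propto e^{A\mu}$ for a matrix $A$ that need not be symmetric.

\begin{proposition}
Assume that $|DP_y(\mu)w|\leq\gamma P_y(\mu)|w|_1$ for all $\mu$, $y$ and $w\in\mathsf T$, with $\gamma<\sqrt2-1$. Then
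\[
\lim_{N\to\infty}\lsym=\lambda_*\geq\frac12\Bigl(1-\frac{\gamma^2}{1-2\gamma}\Bigr)>0 .
\]
\end{proposition}

\begin{proof}
The map $P$ is an $\ell^1$-contraction and $v=P-\mu$, so the dynamics is stable. Write $\mu[\cdot]$ and $P[\cdot]$ for expectations. Then $H=\mu[e^{-p}]P[e^p]-1$. On $\{H=0\}$ we add a constant to $p$ so that both factors equal $1$. Then $D_pH=Pe^p-\mu e^{-p}$. Put
\[
\ell=p\cdot D_pH=\cH(Pe^p|P)+\cH(\mu e^{-p}|\mu),\qquad\chi=P[e^p+e^{-p}-2].
\]
A direct computation gives
\[
2\cB=\ell+\chi+(e^p-1-p)\cdot DP\,v-p\cdot DP\,(D_pH-v).
\]
We have $|v|_1\leq2$, $P[e^p-1-p]\leq\chi$ and $P[|p|]\leq\sqrt\chi$. Pinsker's inequality gives $|D_pH-v|_1\leq2\sqrt\ell$. Hence
\[
2\cB\geq\ell+(1-2\gamma)\chi-2\gamma\sqrt{\chi\ell}\geq\Bigl(1-\frac{\gamma^2}{1-2\gamma}\Bigr)\ell ,
\]
and we conclude by Proposition~\ref{p:bochner} and Theorem~\ref{t:particles}.
\end{proof}

\subsection{The Curie--Weiss model}
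On $\cX=\{0,1\}$, put $m=\mu(0)-\mu(1)$ and take $Q_{01}=1/Q_{10}=e^{-\beta m}$ with $\beta\in(-\infty,1)$. Then $\dot m=-2(m\cosh\beta m-\sinh\beta m)$ and $\cF'(m)=\artanh m-\beta m$. For $m>0$ we have $-\dot m\geq2(1-\beta)m$ and $m\cF'\geq2\cF$. Both bounds are asymptotically sharp as $m\to0$. By symmetry in $m$,
\[
\lim_{N\to\infty}\lsym=\lambda_*=2(1-\beta).
\]
For $\beta\geq0$ this is the curvature computed in \cite{EFS}. On the other hand, the mixtures of $\pi^*\pm\zeta$ with $\zeta\to0$ give $\lms\leq2$. So the two limits in Theorem~\ref{t:particles} differ for every $\beta<0$.

\begin{thebibliography}{99}
\bibitem{BBL} A.~Barbour, G.~Brightwell, M.~Luczak, \emph{Convergence to equilibrium for density dependent Markov jump processes}, arXiv:2505.12926.
\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau, B.~Dagallier, \emph{A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems}, arXiv:2503.24372.
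\bibitem{BS} V.~Borkar, R.~Sundaresan, \emph{Asymptotics of the invariant measure in mean field models with jumps}, Stoch. Syst. 2 (2012).
\bibitem{BDFR} A.~Budhiraja, P.~Dupuis, M.~Fischer, K.~Ramanan, \emph{Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes}, Electron. J. Probab. 20 (2015).
\bibitem{CaS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.
\bibitem{ChS} S.~Chewi, A.~Stromme, \emph{The ballistic limit of the log-Sobolev constant equals the Polyak--\L ojasiewicz constant}, arXiv:2411.11415.
\bibitem{CD} G.~Choquet, J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960).
\bibitem{CH} A.~Cohen, E.~Huffman, \emph{Uniform-in-time convergence rates to a nonlinear Markov chain for mean-field interacting jump processes}, arXiv:2502.20262.
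\bibitem{DGPS} M.~Delgadino, R.~Gvalani, G.~Pavliotis, S.~Smith, \emph{Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions}, Comm. Math. Phys. 401 (2023).
\bibitem{DGR} M.~Delgadino, R.~Gvalani, M.~Rosenzweig, \emph{The mean-field limit of the log Sobolev constant}, arXiv:2612.41399.
\bibitem{EFLS} M.~Erbar, M.~Fathi, V.~Laschos, A.~Schlichting, \emph{Gradient flow structure for McKean--Vlasov equations on discrete spaces}, Discrete Contin. Dyn. Syst. 36 (2016).
\bibitem{EFS} M.~Erbar, M.~Fathi, A.~Schlichting, \emph{Entropic curvature and convergence to equilibrium for mean-field dynamics on discrete spaces}, arXiv:1908.03397.
\bibitem{HKMR} X.~Huang, E.~Kopfer, P.~Monmarch\'e, P.~Ren, \emph{Uniform hypercontractivity and log-Sobolev inequality and applications for non-equilibrium kinetic system}, arXiv:2507.02518.
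\bibitem{Kr} R.~Kraaij, \emph{A large deviation perspective on exponential decay of entropy and lower bounds on the Ricci-curvature}, arXiv:1609.09637.
\bibitem{Ku} T.~Kurtz, \emph{Solutions of ordinary differential equations as limits of pure jump Markov processes}, J. Appl. Probab. 7 (1970).
\bibitem{LY} S.~L.~Lu, H.-T.~Yau, \emph{Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys. 156 (1993).
\bibitem{Mo} P.~Monmarch\'e, \emph{Equivalence between $N$-particle log-Sobolev inequalities and non-linear \L ojasiewicz inequalities for a class of mean field systems}, arXiv:2609.06574.
\bibitem{MW} P.~Monmarch\'e, S.~Wang, \emph{Logarithmic Sobolev inequalities for non-equilibrium steady states}, arXiv:2309.07858.
\bibitem{Sa} J.~Salez, \emph{A sharp log-Sobolev inequality for the multislice}, Ann. H. Lebesgue 4 (2021).
\bibitem{SB} S.~Socoll, A.~Barbour, \emph{Local limit approximations for Markov population processes}, arXiv:0902.0886.
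\end{thebibliography}
\end{document}
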